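\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\CH{\mathcal{CH}}
\def\Re{{\rm Re\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{preex}{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\numberwithin{equation}{section}

\title[Coleff-Herrera currents]{Coleff-Herrera currents and the
Cauchy-Fantappi\`e formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Andersson's uniqueness and factorization theorems
for Coleff-Herrera currents. The factorization is obtained by letting the
current act on the classical Cauchy-Fantappi\`e formula. This requires
neither the uniqueness theorem nor the solution of any $\dbar$-equation,
and it exhibits the holomorphic factors as fiber integrals of the current
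against Hefer determinants. The uniqueness theorem is reduced to Taylor's
formula and one application of Stokes' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Consider an analytic set $Z$ of pure codimension $p\ge1$ in a complex
manifold $X$ of dimension $n$. A $\dbar$-closed $(*,p)$-current $\mu$
supported on $Z$ is a {\it Coleff-Herrera current}, $\mu\in\CH_Z$, if it
has the standard extension property (SEP), recalled below, and
\begin{equation}\label{conj}
\bar\psi\mu=0,\qquad d\bar\psi\w\mu=0
\end{equation}
whenever $\psi$ is a local holomorphic function that is zero on $Z$.
(For a $\dbar$-closed current the second equation follows from the first.)
The name refers to the products of residue currents defined in \cite{CH}.

\smallskip
Andersson, \cite{A}, proved two basic theorems about these currents. One is
a uniqueness theorem in terms of the Koszul complex, see
Theorem~\ref{unique} below. The other is the following factorization.

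\begin{thm}\label{main}
Let $\mu\in\CH_Z$. Near each point of $Z$ one can find a holomorphic tuple
$f$ with zero set $Z$, and holomorphic $(*,0)$-forms $\alpha_I$, such that
$$
\mu=\sum_{|I|=p}' R_I\w\alpha_I,
$$
where $R_I$ are the residue currents of Bochner-Martinelli type of $f$.
\end{thm}

The currents $R_I$ were introduced in \cite{PTY}; they are supported on
$Z$. The prime indicates increasing multiindices.

\smallskip
The proof in \cite{A} starts from a normal form for $\mu$ on $Z_{reg}$.
The Poincar\'e-Lelong formula and a descending induction then give a
vanishing lemma, from which the uniqueness theorem follows. Next the
$\alpha_I$ are found in the Koszul-Dolbeault double complex, that is, by
solving $p$ successive $\dbar$-equations. Finally the factorization is
deduced from the uniqueness theorem and the current equation
$\nabla_fU=1-R^f$ of \cite{A1}. The same scheme is used for free
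resolutions in \cite{A4}.

In this note we prove Theorem~\ref{main} directly. The idea can be seen in
one variable. If $f(w)-f(\zeta)=H(w,\zeta)(w-\zeta)$, then for $\zeta$
near $Z$ and $w$ away from $Z$,
$$
\frac1{w-\zeta}=\frac{H(w,\zeta)}{f(w)-f(\zeta)}
\equiv\frac{H(w,\zeta)}{f(w)} \mod f(\zeta).
$$
So if $f\mu=0$, the Cauchy transform of $\mu$ is $\alpha/f$ with $\alpha$
holomorphic. The same computation works for any tuple $f$ if one uses a
Cauchy-Fantappi\`e kernel on $p$-dimensional slices. None of the steps
listed above is then needed, and we get a formula, \eqref{alpha}, for
$\alpha_I$. The computation only tests $\mu$ on functions that are
holomorphic along the slices near $Z$, but by Taylor's formula this is
enough (Lemma~\ref{test}). The same lemma gives the uniqueness theorem in a
few lines, without the normal form, the Poincar\'e-Lelong formula or the
induction. As in \cite{A}, the existence and first properties of the $R_I$
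depend on Hironaka's theorem; we include the known argument in
Section~\ref{bm}.

\smallskip
The work closest to ours is that of Samuelsson Kalm, \cite{SK}. He factors
$\mu$ through the residue current of a free resolution, and he too obtains
the coefficients by letting $\mu$ act on a kernel built from Hefer forms.
His proof uses weighted Koppelman formulas and products of
pseudomeromorphic currents, and it takes from \cite{A} the fact that $\mu$
is pseudomeromorphic. Division formulas were transposed earlier, for
analytic functionals, in \cite{DGSY}, and our choice of kernel comes from
the division formulas of Berndtsson, \cite{B}, and Passare, \cite{P}.
Test forms that are $\dbar$-closed near $Z$ are familiar from duality
theory, see \cite{DS}, \cite{P}, and \cite{L}. Lemma~\ref{test} is a
variant, for currents that need not be $\dbar$-closed, of a criterion in
\cite[Section~6]{A}; compare also Fabre's reconstruction of locally
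residual currents from their traces, \cite{F}.

\smallskip
Following \cite{A}, we say that a current $T$ supported on $Z$ has the SEP
if $|h|^{2\lambda}T$ continues analytically from $\Re\lambda\gg0$ to
$\Re\lambda>-\epsilon$, with value $T$ at $\lambda=0$, for every local
holomorphic function $h$ whose zero set contains no component of $Z$.
Recall that a current of order at most $N$ is annihilated by each $C^N$
function whose derivatives of order $\le N$ vanish on its support,
\cite[Theorem~2.3.3]{H}. Hence a current with the SEP is zero as soon as it
vanishes outside $\{h=0\}$ for one such $h$.

\section{The Bochner-Martinelli residues}\label{bm}

Let $f=(f_1,\ldots,f_m)$ be a holomorphic tuple with zero set $Z$. We use
the notation of \cite{A1}. Let $E$ be a trivial Hermitian bundle with frame
$e_1,\ldots,e_m$, and put $e=e_1\w\ldots\w e_m$. In forms and currents with
values in $\Lambda E$, the $e_j$ anticommute with each other and with all
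$1$-forms. Let $\delta_f$ be the contraction with $\delta_fe_j=f_j$. Then
$\nabla_f=\delta_f-\dbar$ is an anti-derivation whose square is zero.

The dual norm of $f$ is given by $|f|^2=\sum c_{jk}f_j\bar f_k$, where
$(c_{jk})$ is smooth and positive definite. Outside $Z$ put
$\sigma_j=\sum_kc_{jk}\bar f_k/|f|^2$ and $\sigma=\sum\sigma_je_j$, so
that $\sum\sigma_jf_j=1$. Since $\nabla_f\sigma=1-\dbar\sigma$ is even,
invertible and $\nabla_f$-closed,
\begin{equation}\label{u}
u=\frac{\sigma}{\nabla_f\sigma}=\sum_{k\ge1}\sigma\w(\dbar\sigma)^{k-1}
\quad\text{satisfies}\quad \nabla_fu=1
\end{equation}
in $X\setminus Z$. For $|I|=p$ we define $u_I$ and $R_I$ by
\begin{equation}\label{uI}
\sigma\w(\dbar\sigma)^{p-1}=\sum_{|I|=p}'u_I\w e_I,\qquad
R_I=\dbar|f|^{2\lambda}\w u_I\big|_{\lambda=0}.
\end{equation}
For the trivial metric these are, up to a constant, the currents of
\cite{PTY}. The next lemma and its proof are known, see \cite{PTY},
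\cite{A1}, and \cite{AW}. It is not used in Section~\ref{uniq}.

\begin{lma}\label{R}
Locally, $\dbar|f|^{2\lambda}\w u_I$ continues analytically as a current
from $\Re\lambda\gg0$ to $\Re\lambda>-\epsilon$. Its value $R_I$ at
$\lambda=0$ is a $(0,p)$-current supported on $Z$ that satisfies
\eqref{conj} and has the SEP.
\end{lma}

\begin{proof}
In one variable, $|t|^{2\lambda}/t^b$ continues to $\Re\lambda>-1$, because
$$
(\lambda+1)\cdots(\lambda+b)\,|t|^{2\lambda}/t^b=
(\partial/\partial\bar t)^b\big(|t|^{2\lambda}\bar t^b/t^b\big).
$$
Call its value at $0$ $[1/t^b]$. From
$\bar t\,\dbar(|t|^{2\lambda}/t^b)=\lambda|t|^{2\lambda}d\bar t/t^b$
we get $\bar t\,\dbar[1/t^b]=0$.

Let $h$ be as in the definition of the SEP. Hironaka's theorem provides,
after shrinking $X$, a smooth modification $\pi\colon\tilde X\to X$, covered
by charts $t$ in which $\pi^*h$ is a monomial times a unit and
$\pi^*f=t^af'$, where the tuple $f'$ has no zeros. In such a chart
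$t^a\pi^*\sigma$ is smooth, and hence so is $t^b\pi^*u_I$, where $b=pa$.
Apply Leibniz' rule to $\dbar(|t^a|^{2\lambda}|f'|^{2\lambda})$ and use a
partition of unity. This gives the continuation. The term where $\dbar$
falls on $|f'|^{2\lambda}$ has a factor $\lambda$, so $R_I$ is a locally
finite sum of currents $\pi_*\nu$, where
$$
\nu=\dbar\Big[\frac1{t_j^{b_j}}\Big]\w
\prod_{k\ne j}\Big[\frac1{t_k^{b_k}}\Big]\gamma,\qquad a_j>0,
$$
and $\gamma$ is a test form of bidegree $(0,p-1)$. The support of $\nu$
lies in $D=\{t_j=0\}$, and $\pi(D)\subset Z$.

If a holomorphic form $\eta$ pulls back to zero on $D$, then each term of
$\pi^*\eta$ contains $t_j$ or $dt_j$, and so $\bar\eta\w\pi_*\nu=0$. Taking
$\eta=\psi$ and $\eta=d\psi$ we obtain \eqref{conj}. If $t_j$ divides
$\pi^*h$, then $\pi(D)$ lies in $Z\cap\{h=0\}$, which has dimension less
than $n-p$. We can then take any holomorphic $(n-p)$-form as $\eta$, and
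therefore the $(0,p)$-current $\pi_*\nu$ is zero. For the remaining $\nu$,
the monomial in $\pi^*h$ only involves the $t_k$ with $k\neq j$, so
$|\pi^*h|^{2\lambda}\nu$ continues analytically, with value $\nu$ at $0$.
This proves the SEP.
\end{proof}

\section{The uniqueness theorem}\label{uniq}

\begin{thm}[{\cite[Theorem~3.1]{A}}]\label{unique}
Suppose that $Z=\{f=0\}$ has pure codimension $p$, and let $\tau\in\CH_Z$.
If $\tau\w e=\nabla_fV$ for some current $V$ with values in $\Lambda E$,
then $\tau=0$.
\end{thm}

We first fix coordinates. By the local parametrization theorem, see, e.g.,
\cite[\S3]{Ch}, each point of $Z$ has a coordinate polydisc
$\Delta=\Delta'\times\Delta''\subset\C^{n-p}_z\times\C^p_w$ with the
following properties. The projection $Z\cap\Delta\to\Delta'$ is proper with
finite fibers, and there is a holomorphic $h(z)\not\equiv0$ such that $Z$
is a holomorphic graph $w=a(z)$ near each of its points where $h\ne0$.
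Since the fibers are finite, $\{h=0\}$ contains no component of
$Z\cap\Delta$. Let $\omega$ be the Euclidean volume form in $z$, and put
$$
dw=dw_1\w\ldots\w dw_p,\qquad \Omega=dw\w\omega.
$$
We call a test function $\phi$ in $\Delta$ {\it admissible} if it is
holomorphic in $w$ in a neighborhood of $Z$, i.e., if
$\dbar\phi\w\Omega=0$ there.

\begin{lma}\label{test}
Let $T$ be a $(0,p)$-current in $\Delta$, supported on $Z$, that satisfies
\eqref{conj} and has the SEP. If $\int\phi\,T\w\Omega=0$ for all admissible
$\phi$, then $T=0$.
\end{lma}

\begin{proof}
By the SEP it suffices to work near a point where $Z$ is a graph $w=a(z)$.
Replacing $w$ by $w-a(z)$ affects neither $\Omega$ nor admissibility. So we
may assume that $Z=\{w=0\}$ in a small product neighborhood, in which $T$
has finite order $N$. Since $d\bar w_j\w T=0$ for all $j$, it is enough to
show that $T\w\Omega=0$.

Given a test function $\theta$, let $P$ be its Taylor polynomial of degree
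$N$ in $w,\bar w$ at $w=0$, and let $P_0$ consist of the terms without
$\bar w$. Let $\chi(w)$ be a cutoff function with small support that is $1$
near $0$. Then $\theta T=\chi PT$ as $T$ has order $N$, and
$\chi PT=\chi P_0T$ as $\bar w_jT=0$. But $\chi P_0$ is admissible, so
$\int\theta\,T\w\Omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
We work in $\Delta$. Treating separately the coefficient of each product of
holomorphic differentials, we may assume that $\tau$ has bidegree $(0,p)$.
If $\phi$ is admissible, then
\begin{equation}\label{Phi}
\Phi=(\phi-\dbar\phi\w u)\w\Omega
\end{equation}
equals $\phi\,\Omega$ near $Z$. Thus it is a test form, and $\nabla_f\Phi=0$
by \eqref{u}. Hence $\nabla_f(V\w\Phi)=\phi\,\tau\w e\w\Omega$. Since
$\delta_f$ contributes nothing in the top degree $\Lambda^mE$, this means
that $\phi\,\tau\w\Omega$ is $\dbar$ of a current with compact support. By
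Stokes' theorem its integral vanishes, and so $\tau=0$ by Lemma~\ref{test}.
\end{proof}

The first factor in \eqref{Phi} appears in \cite{A}, with a cutoff function
in place of $\phi$, where it serves to shrink the support of $V$. Inserting
the test function itself is what removes the need for the vanishing lemma
of that paper.

\section{The factorization formula}

Let $\Delta$ be as in Section~\ref{uniq}. For $z\in\Delta'$ and
$w,\zeta\in\Delta''$ we have the Hefer decomposition
\begin{equation}\label{hefer}
f_j(z,w)-f_j(z,\zeta)=\sum_{k=1}^pH_{jk}(z,w,\zeta)(w_k-\zeta_k),
\end{equation}
where $H_{jk}=\int_0^1(\partial f_j/\partial w_k)(z,\zeta+t(w-\zeta))\,dt$.
Let $H_I$ be the $p\times p$ minor of $(H_{jk})$ with rows $I$.

\begin{thm}\label{formula}
Suppose that $Z=\{f=0\}$ has pure codimension $p$. Let $\mu\in\CH_Z$ be a
$(0,p)$-current in $\Delta$ such that $f_j\mu=0$ for all $j$. Then the
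functions
\begin{equation}\label{alpha}
\alpha_I(z,w)=\frac1{(2\pi i)^p}\int_\zeta
H_I(z,w,\zeta)\,\mu(z,\zeta)\w d\zeta
\end{equation}
are holomorphic in $\Delta$, and $\mu=\sum'_{|I|=p}\alpha_IR_I$ there.
\end{thm}

This contains \cite[Theorem~4.1]{A}, where the conclusion is written
$\mu\w e=R^f_p\w\xi$: one has $R_p^f=\sum'R_I\w e_I$ and can take
$\xi=\sum'\pm\alpha_Ie_{I^c}$.

The integral in \eqref{alpha} is the direct image under
$(z,w,\zeta)\mapsto(z,w)$, a map which is proper on the support of the
integrand. The integrand is a $\dbar$-closed $(p,p)$-current, so $\alpha_I$
is a $\dbar$-closed $(0,0)$-current, that is, a holomorphic function.
Explicitly, the definition says that
\begin{equation}\label{fubini}
\int\alpha_I\,\theta\w\omega=\frac1{(2\pi i)^p}\int_{z,\zeta}
\Big(\int_wH_I\,\theta\Big)\mu(z,\zeta)\w d\zeta\w\omega
\end{equation}
when $\theta(z,w)$ is a test function times $dw\w d\bar w$.

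\smallskip
We use the Cauchy-Fantappi\`e formula in the following form. {\it Let
$\phi$ be a test function in $\C^p$ and $\zeta\in\C^p$. If, near the support
of $\dbar\phi$, the form $q=\sum q_kdw_k$ is smooth and
$\langle q,w-\zeta\rangle=\sum q_k(w_k-\zeta_k)\neq0$, then}
\begin{equation}\label{cf}
\phi(\zeta)=-\frac1{(2\pi i)^p}\int_w\dbar\phi\w
\frac{q\w(\dbar q)^{p-1}}{\langle q,w-\zeta\rangle^p}.
\end{equation}
For $q'=\partial|w-\zeta|^2$ this is the Bochner-Martinelli formula. The
general case follows by Stokes' theorem, since the kernels of $q$ and $q'$
differ by a $\dbar$-exact form. To see this as in \cite{A0}, let
$\nabla=\delta-\dbar$, where $\delta$ is the contraction with
$\delta\,dw_k=w_k-\zeta_k$, put $v=q/\nabla q$ and $v'=q'/\nabla q'$, and
take the terms of bidegree $(p,p-1)$ in $v-v'=\nabla(v'\w v)$.

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $\phi$ be admissible. The support $S$ of $\dbar\phi\w\Omega$ is a
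compact subset of $\Delta\setminus Z$. For fixed $(z,\zeta)$ we shall apply
\eqref{cf} to $\phi(z,\cdot)$ and
$$
q=\sum_{j,k}\sigma_j(z,w)H_{jk}(z,w,\zeta)\,dw_k.
$$
By \eqref{hefer},
$$
\langle q,w-\zeta\rangle=1-s,\qquad s=\sum_j\sigma_j(z,w)f_j(z,\zeta).
$$
As $\sigma$ is bounded on $S$, we have $|s|<1/2$ for all $(z,w)\in S$ if
$(z,\zeta)$ lies in a suitable neighborhood $\{|f|<c\}$ of $Z$. Moreover,
$q$ arises from $\sigma$ when $e_j$ is replaced by the holomorphic $1$-form
$\sum_kH_{jk}dw_k$, so by \eqref{uI},
$q\w(\dbar q)^{p-1}=\sum'H_Iu_I\w dw$ on each slice. Let $\theta_I$ be
$\dbar\phi\w u_I\w dw$ with the terms containing some $d\bar z_k$ removed;
it is smooth and supported in $S$. For $(z,\zeta)$ near $Z$, \eqref{cf} now
reads
$$
\phi(z,\zeta)=-\frac1{(2\pi i)^p}\sum_{|I|=p}'\int_w
\frac{H_I\,\theta_I}{(1-s)^p}.
$$
Since $(1-s)^{-p}-1$ is divisible by $s$, dropping the denominator changes
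the right hand side by $\sum f_j(z,\zeta)r_j(z,\zeta)$, with $r_j$ smooth
near $Z$. Such a sum annihilates $\mu$. So if we multiply by
$\mu(z,\zeta)\w d\zeta\w\omega$, integrate, and use \eqref{fubini}, we get
\begin{equation}\label{key}
\int\phi\,\mu\w\Omega=-\int\dbar\phi\w\beta\w\Omega,\qquad
\beta=\sum_{|I|=p}'\alpha_Iu_I.
\end{equation}

It remains to integrate by parts. All test functions in $\Delta\setminus Z$
are admissible, so \eqref{key} shows that $\dbar\beta\w\Omega=0$ outside
$Z$. For $\Re\lambda\gg0$ the form $|f|^{2\lambda}\beta$ is of class $C^1$
in $\Delta$, and therefore
$$
\int\phi\,\dbar|f|^{2\lambda}\w\beta\w\Omega=
-\int|f|^{2\lambda}\dbar\phi\w\beta\w\Omega.
$$
The right hand side is an integral over $S$, so it is entire in $\lambda$.
Continuing to $\lambda=0$ and comparing with \eqref{key}, we find that
$T=\mu-\sum'\alpha_IR_I$ satisfies $\int\phi\,T\w\Omega=0$. Thus $T=0$ by
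Lemmas~\ref{R} and~\ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In local coordinates $x$ write $\mu=\sum'\mu_K\w dx_K$, where the
$\mu_K\in\CH_Z$ have bidegree $(0,p)$ and order at most $N$. Let
$g_1,\ldots,g_m$ define $Z$ and put $f_j=g_j^{N+1}$. Then $f_j\mu_K=0$, so
Theorem~\ref{formula} gives $\mu_K=\sum'\alpha_{I,K}R_I$. Take
$\alpha_I=\sum'\alpha_{I,K}\,dx_K$.
\end{proof}

\begin{ex}
Let $f_1,\ldots,f_m$ be homogeneous polynomials of degree $d$ in $\C^n$
with $Z=\{0\}$, and define $\mu$ by $\mu\w dw=(2\pi i)^n[0]$. Then
$\alpha_I=H_I(w,0)$ and $H_{jk}(w,0)=d^{-1}\partial f_j/\partial w_k$.
Theorem~\ref{formula} becomes
$$
\frac1{(2\pi i)^n}\sum_{|I|=n}'R_I\w df_{I_1}\w\ldots\w df_{I_n}=d^n[0],
$$
a case of the generalized Poincar\'e-Lelong formula in \cite{A2}.
\end{ex}

We finally recover the description in \cite{A} of the residue of a complete
intersection.

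\begin{cor}
Let $m=p$ and let $\mu\in\CH_Z$ have bidegree $(0,p)$. If
$\nabla_fV=1-\mu\w e$ for some current $V$, then $\mu=R_{1,\ldots,p}$.
\end{cor}

\begin{proof}
With $\Phi$ from \eqref{Phi} we have
$\nabla_f(V\w\Phi)=\Phi-\phi\,\mu\w e\w\Omega$. Integration of the component
in $\Lambda^pE$ gives \eqref{key} with $\beta=u_{1,\ldots,p}$, and the last
paragraph of the proof of Theorem~\ref{formula} applies.
\end{proof}

The Coleff-Herrera product of $f$, with its factors suitably ordered,
satisfies these hypotheses, see \cite{P} and
\cite[Section~2 and Example~1]{A}. It is therefore equal to the
Bochner-Martinelli residue, as was first shown in \cite{PTY}.

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
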